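# Ruled Surfaces and Closed Formulas for the Defining Equations of Rees Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a height two ideal of $k[x,y]$ generated by forms of one degree. Write its Hilbert–Burch matrix as $[\varphi'\ \varphi'']$, where the column $\varphi''$ has the largest degree $n$. Kustin, Polini, and Ulrich gave closed formulas for the equations of the Rees algebra of $I$ when $\varphi'$ is linear. We allow arbitrary column degrees and determine exactly the matrices $\varphi'$ for which formulas of this kind exist: no nonzero generalized row of $\varphi'$ may have a common factor of degree two. For such $\varphi'$ we give minimal generators, modulo the equations of $\operatorname{coker}\varphi'$, as soon as $n$ exceeds a sharp bound. If $\varphi'$ has no zero row and only finitely many rows violate the condition, we obtain generators from determinants whose size does not depend on $n$. For column degrees $(1,\dots,1,2,n)$ we find generators with no further hypothesis.

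## Introduction.

The Rees algebra $R[It]$ of an ideal $I$ with $m$ generators is a quotient $S/\mathcal A$ of the polynomial ring $S=R[T_1,\dots,T_m]$. We look for generators of $\mathcal A$ when $R=k[x,y]$ and $I$ is a height two ideal, minimally generated by $m$ forms of one degree. In this situation $\mathcal A$ is the ideal of the graph of a morphism $\mathbb P^1\to\mathbb P^{m-1}$. Its elements of degree zero in $x,y$ are the implicit equations of the image curve.

Write the Hilbert–Burch matrix of $I$ as $[\varphi'\ \varphi'']$, where $\varphi''$ is a column of the largest degree $n$. Let $e$ be the largest column degree of $\varphi'$, and let $\beta$ be the sum of the two largest. Let $H\subseteq\mathcal A$ define the Rees algebra of $\operatorname{coker}\varphi'$.

Kustin, Polini, and Ulrich [11, Theorem 3.6] treat the case $e=1$. There $H$ defines a rational normal scroll, and they list generators of $\mathcal A/H$ by formulas that are linear in the coefficients of $\varphi''$. The same class of curves is studied further in [4, 9, 14], and almost linear presentations in more variables are studied in [1]. For $e\ge2$ less is known. The case $m=3$, $e=2$ is settled in [3, 5, 12]. For arbitrary column degrees, Madsen [16] finds the minimal generators whose degree in $x,y$ is at least $e$. That range omits, in particular, all of the implicit equations.

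We call a nonzero linear combination of the rows of $\varphi'$ *singular* if its entries have a common factor of degree two. A linear matrix has no singular row. Neither does a general matrix with any given column degrees, provided $m\ge6$.

Assume that $\varphi'$ has no singular row. Theorem 3.2 gives minimal generators of $\mathcal A/H$ in all bidegrees, by formulas linear in $\varphi''$, for every $\varphi''$ of degree $n>n_0$. Here $n_0$ is an explicit integer attached to $\varphi'$. It is at most zero when $\varphi'$ is linear, so the theorem of [11] is a special case. The ideal $H$ does not depend on $\varphi''$, and it is generated by the syzygies in $\varphi'$ and by forms of total degree at most $\beta$ (Corollary 2.2).

Neither hypothesis can be weakened. If $\varphi'$ has a singular row, then linear formulas fail to generate $\mathcal A/H$ for every $n$ and every $\varphi''$ (Theorem 4.1). The bound $n_0$ is sharp (Example 4.2).

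We then go beyond linear formulas in two situations. Theorem 5.2 handles matrices $\varphi'$ with no zero row and finitely many singular rows, which is the general case for $m=5$. Theorem 6.5 handles every ideal with column degrees $(1,\dots,1,2,n)$, for all $m$ and $n$ and over any field. For other column degrees we do not treat non-isolated singularities. In particular, plane curves with $e\ge3$ remain outside our results.

The curve lies on a ruled surface $X$ determined by $\varphi'$. When $e\ge2$, the surface $X$ is only a projection of a scroll, and $S/H$ is not normal. Following Madsen, we embed $S/H$ in a polynomial ring in which $\mathcal A/H$ is the contraction of a principal ideal. The contraction is controlled by a vanishing theorem, which extends to scrolls, in bigraded form, the regularity bound for rational curves of [10, 15].

Section 1 sets up the embedding and Section 2 proves the vanishing theorem. The closed formulas are in Section 3, and their optimality is shown in Section 4. Section 5 concerns isolated singular points, and Section 6 concerns one quadratic column.

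**Conventions.** The field $k$ is arbitrary unless we say otherwise. We put $\mathfrak m=(x,y)$ and $P=k[T_1,\dots,T_m]$. The variables $x,y$ have bidegree $(1,0)$ and the $T_i$ have bidegree $(0,1)$. An element of bidegree $(i,j)$ has *$x$-degree* $i$, *$T$-degree* $j$, and *total degree* $i+j$. For a bigraded module $M$, we write $M_i$ for the $P$-module $\bigoplus_jM_{(i,j)}$. The ideals generated by the variables of $P$ and of $S$ are $P_+$ and $S_+$.

## 1. Rees algebras and projected scrolls.

In this section we translate the problem into a polynomial ring $D$. We allow cokernels of any rank, so that our results may also be applied to $H$.

**Data 1.1.** Let $\varphi=[\varphi'\ \varphi'']$ be an $m\times(c+1)$ matrix over $R$, with $c\ge1$ and $r=m-c\ge2$. Its columns consist of forms of degrees
$$1\le d_1\le\dots\le d_c\le n,$$
and its maximal minors generate an ideal of height two. Put $e=d_c$ and $\beta=d_{c-1}+d_c$, with $d_0=1$. Let $\mathbf T=[T_1\ \cdots\ T_m]$, and set
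$$g=\mathbf T\varphi'',\qquad H=I_1(\mathbf T\varphi'):\mathfrak m^\infty,\qquad \mathcal A=I_1(\mathbf T\varphi):\mathfrak m^\infty .$$

The cokernels of $\varphi'$ and $\varphi$ are locally free away from $\mathfrak m$, so $H$ and $\mathcal A$ define their Rees algebras. The case of an ideal is $r=2$.

On $\mathbb P^1$ there is an exact sequence of vector bundles
$$0\to\mathcal M=\bigoplus_{l=1}^c\mathcal O(-d_l)\xrightarrow{\ \varphi'\ }\mathcal O^m\xrightarrow{\ \xi\ }\mathcal E=\bigoplus_{l=1}^r\mathcal O(\sigma_l)\to0,$$
with $\sigma_1\ge\dots\ge\sigma_r\ge0$ and $\sum\sigma_l=\sum d_l$. The rows of $\xi$ are a homogeneous basis of the left kernel of $\varphi'$.

Let $\rho$ be the number of positive $\sigma_l$. After row operations over $k$, the last $r-\rho$ rows of $\varphi'$ are zero, and the other rows form a matrix $\varphi^+$ whose rows are linearly independent over $k$. We take $\xi$ block diagonal, with an identity block for the zero rows. We say that $\varphi'$ *has a zero row* if $\rho<r$.

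**Definition 1.2.** Let $D=R[u_1,\dots,u_r]$ with $\deg u_l=(-\sigma_l,1)$, so that
$$D_{(i,j)}=\mathrm H^0\big(\mathbb P^1,(\operatorname{Sym}^j\mathcal E)(i)\big).$$
Let $\pi:S\to D$ be the $R$-algebra map with $\pi(\mathbf T)=[u_1\ \cdots\ u_r]\,\xi$. Put
$$A=\pi(S),\qquad V=\pi(P_1),\qquad \Phi=\pi(g).$$
Define the $S$-modules
$$N=D_{\ge0}/A,\qquad L=D_{\ge-n},\qquad J=\{h\in L\mid \Phi h\in A\},$$
where the subscripts refer to the $x$-degree.

The ring $D$ and parts (a) and (b) of the next statement are due to Madsen [16]. We include the short proof.

**Observation 1.3.**

(a) *The kernel of $\pi$ is $H$, the element $\Phi$ is prime in $D$, and $\pi$ maps $\mathcal A/H$ isomorphically onto $\Phi J$.*

(b) *If $i\ge e-1$, then $N_i=0$.*

(c) *If $i\ge\beta-1$, then $H_i=I_1(\mathbf T\varphi')_i$.*

*Proof.* After $x$ or $y$ is inverted, $\pi$ becomes surjective with kernel $I_1(\mathbf T\varphi')$. As $D$ is a domain, $\ker\pi=H$. The element $\Phi$ is linear in the $u_l$. Its coefficients have no common zero on $\mathbb P^1$, because $\varphi$ has rank $c+1$ everywhere. So $\Phi$ is prime, and
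$$\mathcal A=\pi^{-1}(\Phi D:\mathfrak m^\infty)=\pi^{-1}(\Phi D).$$
This gives (a).

Now consider the exact Koszul sequence
$$\textstyle\bigwedge^2\mathcal M\otimes P_{j-2}\to\mathcal M\otimes P_{j-1}\to\mathcal O\otimes P_j\to\operatorname{Sym}^j\mathcal E\to0 .$$
The functor $\mathrm H^1$ is right exact on $\mathbb P^1$. Hence (b) follows from $\mathrm H^1(\mathcal M(i))=0$, and (c) follows from $\mathrm H^1((\bigwedge^2\mathcal M)(i))=0$. ∎

**Definition 1.4.** A *generalized row* of $\varphi'$ is a vector $\lambda\varphi'$ with $\lambda\in\mathbb P^{m-1}(\bar k)$. It is *singular* if it is nonzero and its entries have a common factor of degree two. In that case we call $\lambda$ a *singular point*.

The entries of $\mathbf T\varphi'$ define the projective bundle $Y=\mathbb P(\mathcal E)$ in $\mathbb P^1\times\mathbb P^{m-1}$. Let $\nu:Y\to\mathbb P^{m-1}$ be the projection and $X$ its image. The fiber of $\nu$ over $\lambda$ is the subscheme of $\mathbb P^1$ defined by $\lambda\varphi'$; compare [6, 8]. So $\nu$ is finite over the open set $\Omega$ where $\lambda\varphi'\ne0$. The matrix $\varphi'$ has no singular row exactly when the map $\nu$ belonging to $\varphi^+$ is a closed embedding. Then $X$ is a smooth scroll or a cone over one.

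**Observation 1.5.** *The support of $\widetilde{N_0}$ in $\Omega$ is the set of singular points. It contains the support in $\Omega$ of every $\widetilde{N_i}$.*

*Proof.* The module $D_i=\bigoplus_{j\ge0}\mathrm H^0(\mathcal O_Y(i,j))$ is finitely generated over $P$, and $\widetilde{N_i}$ is the cokernel of $R_i\otimes\mathcal O\to\nu_*\mathcal O_Y(i,0)$. For $\lambda\in\Omega$, the fiber of this map is the restriction of forms of degree $i$ to the finite scheme $\nu^{-1}(\lambda)$. It is surjective if and only if that scheme has length at most $i+1$. ∎

**Remark 1.6.** Let $r=2$ and fix the column degrees. A pair $(\lambda,f)\in\mathbb P^{m-1}\times\mathbb P(R_2)$ depends on $m+1$ parameters. Asking that $f$ divide $\lambda\varphi'$ imposes $2m-4$ independent linear conditions on $\varphi'$. Thus a general $\varphi'$ has no zero row if $m\ge5$. It has finitely many singular rows if $m=5$, and none if $m\ge6$.

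## 2. A vanishing theorem.

The main result of this section bounds the degrees in which $A$ differs from $D_{\ge0}$. Only $\varphi'$ is involved, and we permit $r=1$. Observations 1.3(b), 1.3(c), and 1.5 remain valid in that case.

**Theorem 2.1.** *Assume that $\varphi'$ has no zero row and at most finitely many singular rows. If $i\ge0$ and $i+j\ge\beta-1$, then no nonzero element of $N_{(i,j)}$ is annihilated by a power of $P_+$. In particular, if there is no singular row, then $N_{(i,j)}=0$.*

*Proof.* We may assume that $k=\bar k$ and $i\le e-2$. Then $c\ge2$, since otherwise every generalized row would be singular. Put $p=\beta-1$ and $a=p-i$, so that $j\ge a\ge1$.

Choose $a$ distinct points of $\mathbb P^1$ such that the corresponding rulings $X_1,\dots,X_a$ of $X$ contain no singular point. The $X_s$ are linear spaces of dimension $r-1$ and codimension $c$. They are pairwise disjoint, because a point on two rulings is singular. Let $\mathfrak p_s\subset P$ be the ideal of $X_s$, and let $f\in R_a$ be a nonzero form vanishing at the chosen points.

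Since $\mathrm H^1((\operatorname{Sym}^l\mathcal E)(i))=0$ for all $l$, we have $D_p/fD_i=\bigoplus_sP/\mathfrak p_s$. This gives an exact sequence
$$0\to N_i\xrightarrow{\ f\ }D_p/fA_i\to\bigoplus_{s=1}^aP/\mathfrak p_s\to0 .$$
By Observation 1.3, the module $D_p$ is the quotient of $R_p\otimes P$ by linear relations. Therefore $D_p/fA_i$ is the quotient of $(R_p/fR_i)\otimes P=P^a$ by a vector space $Z$ of linear relations, and
$$N_i\cong\Big(\bigoplus_s\mathfrak p_s\Big)\Big/PZ .$$

Blow up $\mathbb P^{m-1}$ along the $X_s$, and write $\mathcal O(1)$ for the pullback of the hyperplane bundle. The exceptional divisor $E_s$ is $\mathbb P^{r-1}\times\mathbb P^{c-1}$. On it, $\mathcal O(1)$ restricts to $\mathcal O(1,0)$ and $\mathcal O(E_s)$ restricts to $\mathcal O(1,-1)$. We obtain a map of vector bundles
$$Z\otimes\mathcal O\to\mathcal V=\bigoplus_s\mathcal O(1)(-E_s),$$
which is surjective away from finitely many points by Observation 1.5. Let $\mathcal K$ be its kernel.

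An element of $N_{(i,j)}$ that is annihilated by a power of $P_+$ is represented by a section of $\mathcal V(j-1)$ lying in the image sheaf. It therefore suffices to show that $\mathrm H^1(\mathcal K(j-1))=0$.

The Buchsbaum–Rim complex [7, Section A2.6] is a finite complex $\cdots\to\mathcal C_1\to\mathcal C_0\to\mathcal K\to0$ with
$$\textstyle\mathcal C_q=\bigwedge^{a+1+q}Z\otimes(\operatorname{Sym}^q\mathcal V)^*\otimes\bigwedge^a\mathcal V^* .$$
It is exact wherever $Z\otimes\mathcal O\to\mathcal V$ is surjective. So its homology sheaves have finite support and no higher cohomology. Splitting the complex into short exact sequences, we reduce to showing that
$$\mathrm H^{q+1}(\mathcal C_q(j-1))=0\quad\text{for all }q\ge0.$$

The bundle $\mathcal C_q(j-1)$ is a direct sum of line bundles $\mathcal O(b)(\sum_s l_sE_s)$ with
$$b=j-1-a-q\ge-q-1\quad\text{and}\quad1\le l_s\le q+1 .$$
Each of them has a filtration whose factors are $\mathcal O(b)$ and sheaves $\mathcal O_{E_s}(b+l,-l)$ with $1\le l\le q+1$.

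The cohomology of $\mathcal O(b)$ may be computed on $\mathbb P^{m-1}$, and $b\ge-q-1$ gives $\mathrm H^{q+1}(\mathcal O(b))=0$.

By the Künneth formula, $\mathcal O_{E_s}(b+l,-l)$ has no cohomology unless $l\ge c$. In that case $q+1>c-1$. So its $\mathrm H^{q+1}$ can be nonzero only if $q+1=c+r-2$ and $b+l\le-r$. But the first condition gives $b+l\ge-(c+r-2)+c=2-r$, which contradicts the second. ∎

**Corollary 2.2.** *If $\varphi'$ has no singular row, then $H$ is generated by the entries of $\mathbf T\varphi'$ and by forms of total degree at most $\beta$. Moreover, $X$ is $\beta$-regular.*

*Proof.* Deleting zero rows only deletes variables, so we may assume that there are none. By Observation 1.3(c), we need only consider $H_i$ with $a=\beta-1-i\ge1$. This is the module of twisted global sections of the kernel $\widetilde{H_i}$ of the surjection $R_i\otimes\mathcal O\to\nu_*\mathcal O_Y(i,0)$.

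We have $\mathrm H^1(\widetilde{H_i}(a))=N_{(i,a)}=0$. For $q\ge1$ we have $\mathrm H^q(\mathcal O_Y(i,a-q))=0$, because either $q>r=\dim Y$ or $a-q>-r$. Thus $\widetilde{H_i}$ is $(a+1)$-regular, and $H_i$ is generated in $T$-degrees at most $\beta-i$. ∎

For $r=1$, the bound on the regularity of $X$ is the bound of [10, 15]. The idea of starting from a linearly presented line bundle comes from [10]. Bounds for scrolls in terms of degree and codimension are in [13, 18].

## 3. Explicit generators for the defining ideal.

The main result of the paper is Theorem 3.2. We first describe the monomials that index the generators.

**Definition 3.1.** Adopt Data 1.1 and fix a monomial order on $D$. A monomial of $D$ is *eligible* if it is of one of two kinds:

1. $u_1^{a_1}\cdots u_\rho^{a_\rho}$ with $\sum a_l\sigma_l<n$;
2. a monomial of $x$-degree $-n$ outside the initial ideal of $VD$.

Let $\mathcal B$ be the set of eligible monomials. For each monomial $\mu$ of $D$ that lies in $A$, fix a bihomogeneous preimage $[\mu]\in S$. Write $\Phi=\sum c_\mu\mu$, where $\mu$ runs over the monomials of $D_{(n,1)}$ and $c_\mu\in k$. Finally, put
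$$n_0=\begin{cases}(\beta-3)\sigma_1,&\text{if $\varphi'$ has no zero row,}\\(\beta-2)\sigma_1,&\text{if $\varphi'$ has a zero row.}\end{cases}$$

The ideal $VD$, the preimages $[\mu]$, and the integer $n_0$ depend only on $\varphi'$.

**Theorem 3.2.** *Adopt Data 1.1. Assume that $\varphi'$ has no singular row and that $n>n_0$. Then $D_{(n,1)}L\subseteq A$, and the polynomials*
$$G_h=\sum_\mu c_\mu\,[\mu h],\qquad h\in\mathcal B,$$
*minimally generate $\mathcal A$ modulo $H$. The bidegree of $G_h$ is $\deg h+(n,1)$, and $\mathcal A/H\cong L(-n,-1)$.*

*Proof.* Let $D^+=R[u_1,\dots,u_\rho]$. Theorem 2.1, applied to $\varphi^+$, shows that $A$ contains every element of $D^+_{\ge0}$ of total degree at least $\beta-1$. It also contains $u_l$ for $l>\rho$.

Take monomials $\mu\in D_{(n,1)}$ and $h\in L$. To show that $\mu h\in A$, we may assume that $h\in D^+$. Let $h$ have bidegree $(i-n,j)$, where $i\ge0$. The $x$-degree of $h$ is at least $-j\sigma_1$, so
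$$n_0<n\le i+j\sigma_1\le(i+j)\sigma_1 .$$
If $\mu\in D^+$, then $\mu h\in D^+$ has total degree $i+j+1\ge\beta-1$. Otherwise $\varphi'$ has a zero row and $\mu h=u_l\mu'$, where $l>\rho$ and $\mu'\in D^+$ has total degree $i+j\ge\beta-1$. In both cases $\mu h\in A$.

Hence $J=L$ and $\pi(G_h)=\Phi h$. The theorem now follows from Observation 1.3(a) and the next lemma. ∎

**Lemma 3.3.** *For every $\varphi'$ and every $n$, the set $\mathcal B$ minimally generates the $S$-module $L$.*

*Proof.* In $x$-degree $-n$, the module $S_+L$ agrees with $VD$. In larger $x$-degrees it agrees with $(x,y,V)D=(x,y,u_{\rho+1},\dots,u_r)D$. So $\mathcal B$ is a basis of $L/S_+L$. ∎

**Remarks 3.4.**

(a) Finitely many preimages suffice for all $n$. Every monomial of $D_{\ge0}$ is a product of $x$'s, $y$'s, and monomials of bidegree $(0,1)$. So each $\mu h$ above is a product of variables $u_l$ with $l>\rho$ and of monomials of $D^+_{\ge0}$ whose total degrees lie between $\beta-1$ and $2\beta-3$.

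(b) Suppose that $\varphi'$ is linear. Then both hypotheses of the theorem hold automatically, and $\pi$ maps $P_1$ bijectively onto $D_{(0,1)}$. Choose variables $T_{l,\alpha}$ with
$$\pi(T_{l,\alpha})=x^\alpha y^{\sigma_l-\alpha}u_l .$$
Then $H=I_2(\psi)$, where $\psi$ has the columns $(y,x)^{\mathrm t}$ and $(T_{l,\alpha},T_{l,\alpha+1})^{\mathrm t}$; see [16, Section 2]. For $r=2$ we recover the generating set of [11, Theorem 3.6], up to the choice of preimages, with $L$ in the role of the symbolic power $K^{(n)}$.

(c) For $r=2$, the monomials of the second kind give the minimal implicit equations of the curve modulo those of $X$.

If the linear part of $\varphi$ is large enough, then no bound on $n$ is needed and $H$ is explicit as well. Let $\varphi^\circ$ be the matrix of linear columns of $\varphi'$, and let $\mathcal F=\bigoplus\mathcal O(\tau_l)$ be its cokernel on $\mathbb P^1$.

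**Corollary 3.5.** *If $e\le1+\min\tau_l$, then the conclusions of Theorem 3.2 hold for every $n\ge e$. Adjoining the non-linear columns of $\varphi$ one at a time, one generates $\mathcal A$ by the $2\times2$ minors of the scroll matrix of $\varphi^\circ$ and the polynomials $G_h$ of the successive steps.*

*Proof.* By Observation 1.3(b) for $\varphi^\circ$, the space $S_{(i,j)}$ maps onto $\mathrm H^0((\operatorname{Sym}^j\mathcal F)(i))$ for $i\ge0$. The kernel of $\operatorname{Sym}^j\mathcal F\to\operatorname{Sym}^j\mathcal E$ is a quotient of
$$\bigoplus_{d_l>1}(\operatorname{Sym}^{j-1}\mathcal F)(-d_l).$$
For $j\ge2$, all line bundle summands of this sheaf have degree at least $-1$. Thus $N_{(i,j)}=0$ for $j\ge2$. Since $D_{(n,1)}\subseteq A$, we obtain $D_{(n,1)}L\subseteq A$. The hypothesis passes to the initial submatrices of $\varphi$ that contain $\varphi^\circ$. ∎

## 4. The hypotheses are optimal.

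In this section $k$ is algebraically closed. We fix $\varphi'$ and $n\ge e$, and we let the last column vary. Call $g\in S_{(n,1)}$ *admissible* if the corresponding matrix $\varphi$ satisfies Data 1.1, and write $\mathcal A_g$ for its ideal $\mathcal A$. Admissibility means that the coefficients of $\pi(g)$ have no common zero. Since $\pi(S_{(n,1)})=D_{(n,1)}$, the admissible $g$ form a dense open set.

A *linear formula* is a $k$-linear map $\Gamma:S_{(n,1)}\to S$ such that $\Gamma(g)\in\mathcal A_g$ for all admissible $g$. The equations of [11] and the $G_h$ of Theorem 3.2 are values of linear formulas.

**Theorem 4.1.** *If $\varphi'$ has a singular row, then there is no admissible $g$ for which $\mathcal A_g$ is generated by $H$ and the values at $g$ of linear formulas.*

*Proof.* Fix an admissible $g$, and consider the bigraded submodule
$$J^*=\{h\in L\mid hD_{(n,1)}\subseteq A\}$$
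of $J$. We first show that $\pi\Gamma(g)\in\Phi J^*$ for every linear formula $\Gamma$.

Write $\pi\Gamma(g)=\Phi h$. Let $g'$ be admissible with $\Phi'=\pi(g')\notin k\Phi$, and write $\pi\Gamma(g')=\Phi'h'$. For all but finitely many $s\in k$, the element $\Phi+s\Phi'$ is prime and divides $\Phi h+s\Phi'h'$. So infinitely many non-associate primes divide $\Phi'(h'-h)$, and $h'=h$. By density, $\pi\Gamma(g')=\pi(g')h$ for every $g'\in S_{(n,1)}$. Therefore $h\in J^*$.

It remains to show that $J^*\ne J$. By Observation 1.5, the support of $\widetilde{N_0}$ meets $\Omega$. Take the generic point of a component of this intersection. Let $B$ be the local ring of $X$ at this point, and let $B'$ be the stalk of $\nu_*\mathcal O_Y$ there. The ring $B'$ is semilocal and finite over $B$, and $B'/B$ is nonzero of finite length. So the conductor $\mathfrak c=\operatorname{ann}_B(B'/B)$ is a proper ideal of $B$ of finite colength.

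Trivialize $\mathcal O_X(1)$ over $B$ and $\mathcal O_Y(1,0)$ over $B'$. The stalks of $\widetilde{D_n}$ and $\widetilde{D_{-n}}$ both become $B'$. Since $D_n=A_n$, the space $D_{(n,1)}$ generates the first of these as a $B$-module. Hence the stalk of $\widetilde{J^*_{-n}}$ is $\mathfrak c$, whereas the stalk of $\widetilde{J_{-n}}$ is $\{h\in B'\mid\Phi h\in B\}$.

If the two stalks were equal, multiplication by $\Phi$ would embed $B'/\mathfrak c$ in $B'/B$. This is impossible, because $B'/B$ has smaller length. ∎

**Example 4.2.** The bound $n_0$ is sharp, in both of its forms, for all pairs $e'\le e$ of largest column degrees with $\beta=e'+e\ge4$.

Let $k=\mathbb C$ and $\sigma=\beta+1$. Put $F=\prod_{s=1}^{\beta}(x-sy)$, and write $F=x^{e'}F'+y^{e'}F''$. Up to sign, the maximal minors of
$$\begin{bmatrix}y&0&0\\-x&0&y^e\\0&y^{e'}&-F'\\0&-x^{e'}&-F''\end{bmatrix}$$
are $xF,\ yF,\ x^{e'}y^{e+1},\ y^{\sigma}$. Let $U\subseteq R_\sigma$ be their span.

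These forms embed $\mathbb P^1$ in $\mathbb P^3$. Indeed, the first two give an embedding where $F\ne0$. At the zeros of $F$, the form $yF$ vanishes simply and the images $(0:0:s^{e'}:1)$ are distinct. So the matrix has no singular row. The image of $U^{\beta-2}$ in $R/(F)$ has dimension at most $\beta-1$, and therefore
$$U^{\beta-2}\ne R_{(\beta-2)\sigma}.$$

Form $\varphi'$ by adjoining a zero row (case $b=0$) or a diagonal block $(y,-x)^{\mathrm t}$ (case $b=1$). There is still no singular row. We have $(\sigma_1,\sigma_2)=(\sigma,b)$ and $A=R[Uu_1,R_bu_2]$. Put $j=\beta-2-b$ and take $n=n_0=j\sigma$.

For $\Phi=F_1u_1+F_2u_2$, the element $u_1^j$ of $L$ belongs to $J$ if and only if
$$F_1\in U^{j+1}\quad\text{and}\quad F_2\in U^jR_b .$$
One of these two spaces is $U^{\beta-2}$. So the condition fails for general $g$, and $J\ne L$ for such $g$. In particular $u_1^j\notin J^*$. On the other hand, both spaces are free of base points, so the condition holds for some admissible $g$. For that $g$ we have $J\ne J^*$, and linear formulas do not generate $\mathcal A_g/H$.

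## 5. Isolated singular points.

When there are finitely many singular points, the formulas can be repaired by determinants of bounded size. The selection procedure below is modeled on the Möller–Buchberger algorithm [17].

**Definition 5.1.** Adopt Data 1.1 with $k$ infinite. Assume that $\varphi'$ has no zero row and at most finitely many singular rows. After a change of variables, $T=T_m$ vanishes at no singular point. Then $N$ is a finite $k[T]$-module. The space
$$\overline N=N/(T-1)N$$
is graded by $x$-degree, and its dimension $\delta$ is finite and depends only on $\varphi'$. Let $\theta:L\to\overline N$ send $h$ to the class of $\Phi h$.

List the monomials of $L$ of $x$-degree at most $e-2-n$ in order of increasing $T$-degree. Keep those whose image under $\theta$ is not in the span of the earlier images. Call them $h_1,\dots,h_s$, where $s\le\delta$, and let $j_1,\dots,j_s$ be their $T$-degrees.

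Let $h\in L$ be bihomogeneous of $T$-degree $j$. There is a unique expression $\theta(h)=\sum\gamma_l\theta(h_l)$ with $\gamma_l\in k$. It involves only those $h_l$ that have the $x$-degree of $h$ and satisfy $j_l\le j$. Put
$$h^\sharp=h-\sum_l\gamma_lT^{\,j-j_l}h_l .$$
By Cramer's rule, each $\gamma_l$ is a quotient of two $s\times s$ determinants whose entries are linear in the coefficients of $\varphi''$. Let $\mathcal G$ be the set of all $h^\sharp$, where $h$ is either eligible or the product of some $h_l$ with one of $x,y,T_1,\dots,T_{m-1}$.

**Theorem 5.2.** *Adopt Definition 5.1, and identify $\mathcal A/H$ with $\Phi J$.*

(a) *If $n>n_0$, then $\Phi\mathcal G$ generates $\mathcal A/H$. Its cardinality exceeds the minimal number of generators by at most $(m+2)\delta$.*

(b) *For every $n$, the ideal $\mathcal A/H$ is generated by its elements of total degree less than $\beta$ and the elements of $\Phi\mathcal G$ of total degree at least $\beta$.*

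*Proof.* Let $J^\sharp$ be the submodule of all $h\in L$ such that the class of $\Phi h$ in $N$ is annihilated by a power of $T$. A bihomogeneous $h$ lies in $J^\sharp$ if and only if $\theta(h)=0$. Since $N$ is finite over $k[T]$, its $T$-torsion is annihilated by a power of $P_+$. Theorem 2.1 therefore shows that $\Phi J^\sharp$ and $\Phi J$ agree in total degrees at least $\beta-1$.

Put $M=\sum_lk[T]h_l$. The sum $S\mathcal G+M$ is closed under multiplication by every variable, and it contains $\mathcal B$. By Lemma 3.3, it equals $L$. Also $\mathcal G\subseteq J^\sharp$, and $J^\sharp\cap M=0$ because the $\theta(h_l)$ are linearly independent. Hence $J^\sharp=S\mathcal G$, and (b) follows.

If $n>n_0$, then $\Phi L$ is concentrated in total degrees at least $\beta-1$, as in the proof of Theorem 3.2. So $J=J^\sharp$. Finally, $J$ needs at least $|\mathcal B|-s$ generators because $L=J+M$, while $|\mathcal G|\le|\mathcal B|+(m+1)s$. ∎

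If there is no singular row, then $\delta=0$ and $\mathcal G=\mathcal B$. Part (b) then describes what survives of Theorem 3.2 when $n\le n_0$.

## 6. One quadratic column.

The main result of this section is Theorem 6.5, which covers every ideal with column degrees $(1,\dots,1,2,n)$. Here $X$ is a projection of a rational normal scroll from a point. The coordinate rings of such projections are studied in [2].

**Data 6.1.** Adopt Data 1.1 with $r=2$ and column degrees $(1,\dots,1,2,n)$. Write $u,v$ for $u_1,u_2$.

Let $\tau_1\ge\tau_2\ge\tau_3$ be the twists of the cokernel $\mathcal F$ of the linear part $\varphi^\circ$, and let $t$ be the number of them that are zero. As in Remark 3.4(b), choose variables $T_{l,\alpha}$ and map $S$ to $R[w_1,w_2,w_3]$ by
$$T_{l,\alpha}\mapsto x^\alpha y^{\tau_l-\alpha}w_l .$$
The kernel is $I_2(\psi)$. The quadratic column gives a form
$$q=a_0x^2+a_1xy+a_2y^2,\qquad a_i\in P_1,$$
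whose image we write as $q_1w_1+q_2w_2+q_3w_3$. The forms $q_l\in R_{\tau_l+2}$ have no common zero.

The surjection $\mathcal F\to\mathcal E$ factors $\pi$ through $R[w_1,w_2,w_3]$. We use the same letters for elements and for their images in $D$. Let $\Lambda\subseteq P$ be the polynomial ring in the $t$ variables $T_{l,0}=w_l$ with $\tau_l=0$.

The ideal $H$ is explicit. If $m=3$, then $H=(q)$. Otherwise, apply Theorem 3.2 to $\varphi^\circ$ and the quadratic column. It shows that $H$ is generated by $I_2(\psi)$ and preimages of the products $qh$, where $h$ runs over
$$1,\qquad w_l\ \ (\tau_l=1),\qquad w_lw_{l'}\ \ (\tau_l=\tau_{l'}=1),\qquad x^\alpha y^{\tau_l-2-\alpha}w_l\ \ (\tau_l\ge2).$$

The relation $q=0$ in $D$ shows that $y$ divides $a_0$ there. Put $z=a_0x/y\in D_{(0,1)}$. Then
$$\begin{gathered}yz=a_0x,\qquad xz=-a_1x-a_2y,\qquad z^2=-a_1z-a_0a_2,\\ T_{l,\alpha}z=a_0T_{l,\alpha+1},\qquad T_{l,\alpha+1}z=-a_1T_{l,\alpha+1}-a_2T_{l,\alpha}.\end{gathered}\tag{$*$}$$

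**Lemma 6.2.** *The module $N$ is free over $\Lambda$, with the class of $z$ as a basis. It is annihilated by every variable of $S$ outside $\Lambda$.*

*Proof.* We have $N=N_0$ by Observation 1.3(b). The exact sequences
$$0\to(\operatorname{Sym}^{j-1}\mathcal F)(-2)\to\operatorname{Sym}^j\mathcal F\to\operatorname{Sym}^j\mathcal E\to0$$
give $P$-linear isomorphisms
$$N\cong\bigoplus_j\mathrm H^1\big((\operatorname{Sym}^{j-1}\mathcal F)(-2)\big)\cong\Lambda(-1).$$

It remains to see that $z\notin A$. Suppose that $z=\pi(z')$ with $z'\in P_1$. Then $yz'-a_0x$ and $xz'+a_1x+a_2y$ lie in $H_{(1,1)}$, which is spanned by the entries of $\mathbf T\varphi^\circ$. But
$$q=y(xz'+a_1x+a_2y)-x(yz'-a_0x),$$
so the quadratic column would be a combination of the linear columns. This is a contradiction. ∎

Thus $D_{(0,1)}=V\oplus kz$, and every element of $D_{\ge0}$ is a polynomial in $z$ over $A$. The rules $(*)$ rewrite it as an explicit element of $\pi(S)$ plus an element of $\Lambda z$. In particular, they produce a preimage in $S$ of every element of $A$. Define $\Theta:L\to\Lambda$ by
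$$\Phi h\equiv\Theta(h)z\pmod A .$$
Then $J=\ker\Theta$.

The eligible monomials can be chosen without a Gröbner basis computation. Let $\varepsilon$ be a functional on $W=D_{(0,1)}$ with kernel $V$. Let $\mathfrak b\subseteq k[u,v]$ be the ideal generated, as $f$ runs over $R_{\sigma_1}$, by
$$\varepsilon(fu)v\quad\text{if }\sigma_1>\sigma_2,\qquad\qquad\varepsilon(fu)v-\varepsilon(fv)u\quad\text{if }\sigma_1=\sigma_2 .$$

**Observation 6.3.** *Fix a monomial $z_0\in W\setminus V$. A basis of $(D/VD)_{-n}$ consists of the following two sets of monomials:*

1. *the monomials of $x$-degree $-n$ outside $\mathfrak m^{\sigma_1}uD+\mathfrak m^{\sigma_2}vD$;*
2. *the products $z_0u^av^b$, where $u^av^b$ runs over a monomial basis of $(k[u,v]/\mathfrak b)_{-n}$.*

*Proof.* The first set is a basis of $(D/WD)_{-n}$. Since $R_1W=R_1V$, the module $WD/VD$ is cyclic over $k[u,v]$, generated by $z_0$. The syzygies of the monomial ideal $WD$ are generated by the pairwise relations among its generators. Modulo $\mathfrak m$, the surviving relations are $v\otimes fu$ if $\sigma_1>\sigma_2$, and $v\otimes fu-u\otimes fv$ if $\sigma_1=\sigma_2$. Hence $WD/VD\cong k[u,v]/\mathfrak b$. ∎

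This basis may replace the monomials of the second kind in $\mathcal B$.

When $t\ge2$, one further generator $h_*$ is needed.

**Definition 6.4.** If $t=3$, then $m=3$. In this case put $w=0$, $\tau=0$, and $h_*=f/\Phi$, where $f$ is the implicit equation of the plane curve.

If $t=2$, put $w=w_1$ and $\tau=\tau_1=m-3$. We may change $x,y$ linearly, change $w_2,w_3$ linearly, rescale $w_1$, and add elements of $R_\tau w_1$ to $w_2$ and $w_3$. The last operation alters $q_1$ by an arbitrary form of degree $\tau+2\ge3$ in $(q_2,q_3)$. According to the degree of $\gcd(q_2,q_3)$, we reach one of three normal forms. In the first row we do not insist that $\sigma_1\ge\sigma_2$.

| | $\deg\gcd$ | $\sum q_lw_l$ | $(w_1,w_2,w_3)$ in $D$ | $(\sigma_1,\sigma_2)$ |
|---|---|---|---|---|
| (i) | $0$ | $q_2w_2+q_3w_3$ | $(u,\ q_3v,\ -q_2v)$ | $(\tau,2)$ |
| (ii) | $1$ | $y^{\tau+2}w_1+xyw_2-x^2w_3$ | $(xu,\ xv-y^{\tau+1}u,\ yv)$ | $(\tau+1,1)$ |
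| (iii) | $2$ | $q_1w_1+q_2w_2$ | $(q_2u,\ -q_1u,\ v)$ | $(\tau+2,0)$ |

In cases (i) and (iii), the module $(D/wD)_{-n}$ equals
$$\bigoplus_bR_{2b-n}v^b\qquad\text{and}\qquad\bigoplus_{a\ge1}(R/q_2R)_{a\sigma_1-n}u^a\otimes k[v],$$
respectively. It is free of rank two over $\Lambda=k[w_2,w_3]$. In case (i) this holds because $q_2,q_3$ is a regular sequence, and in case (iii) because $q_1$ is regular modulo $q_2$. Lift a homogeneous basis to $h',h''\in D_{-n}$ and put
$$h_*=\frac{\Theta(h'')h'-\Theta(h')h''}{\gcd(\Theta(h'),\Theta(h''))}.$$
We show below that $\Theta(h')$ and $\Theta(h'')$ are not both zero.

In case (ii), write $\Phi=F_1u+F_2v$, so that $\deg F_2=n+1$. Put
$$\Psi=\big(F_2(w_2,w_3)-v^n\Phi\big)/u\in D_{(\tau+1,n)} .$$
There are unique forms $\ell\ne0$ and $\eta$ in $\Lambda$, of degrees $1$ and $n$, such that
$$\Phi\equiv y^n\ell\quad\text{and}\quad\Psi\equiv y^{\tau+1}\eta\pmod x .$$
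Let $\ell'=1$ if $\ell$ divides $\eta$, and let $\ell'=\ell$ otherwise. Put
$$h_*=\ell'v^n+u\,y^{\tau+1-n}\,(\ell'\eta/\ell)\big|_{x=0}.$$
This is a polynomial, because $\ell'\eta/\ell$ is a form of degree at least $n-1$ in $w_2,w_3\in\mathfrak mD$.

**Theorem 6.5.** *Adopt Data 6.1. The ideal $\mathcal A$ is minimally generated modulo $H$ by preimages of the elements $\Phi h$, where $h$ runs over the following set.*

(a) *If $\Theta=0$, and in particular if $t=0$: the set $\mathcal B$.*

(b) *If $t=1$ and $\Theta\ne0$, choose $h_1\in\mathcal B$ of least $T$-degree with $\Theta(h_1)\ne0$. The set consists of the elements*
$$h-\frac{\Theta(h)}{\Theta(h_1)}\,h_1,\qquad h\in\mathcal B\setminus\{h_1\},$$
*together with a maximal subset of the $m+1$ elements $xh_1,\ yh_1,\ T_{1,\alpha}h_1,\ T_{2,\alpha}h_1$ that is linearly independent modulo the submodule generated by the former.*

(c) *If $t\ge2$, the set consists of:*

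1. *the eligible monomials of $x$-degree at least $2-n$;*
2. *a monomial basis of $\big(D/(V,\mathfrak mw,h_*)\big)_{1-n}$;*
3. *if $t=2$, the products of $w$ with a monomial basis of $\big(D/(V,h_*)\big)_{\tau-n}$;*
4. *the element $h_*$.*

The case $t=3$ is the known case of plane curves [3, 5, 12].

*Proof.* We must show that the given set minimally generates $J=\ker\Theta$. If $t=0$, then $N$ is concentrated in bidegree $(0,1)$, where $\Phi L$ vanishes, so $\Theta=0$. Part (a) is now Lemma 3.3.

In (b), each $\Theta(h)$ with $h\in\mathcal B$ is a scalar times a power of $w_3$. So the displayed quotients lie in $\Lambda$. Let $J'$ be the submodule generated by the displayed elements. Let $J''$ be generated by $J'$ and the $m+1$ products. Then $J''\subseteq J$ by Lemma 6.2.

The sum $J''+\Lambda h_1$ is a submodule containing $\mathcal B$, so it equals $L$. Since $\Theta$ is injective on $\Lambda h_1$, we obtain $J=J''$. For minimality, note that the displayed elements are linearly independent in $L/S_+L$, where the products vanish. Moreover, in the total degree of the products, $S_+J$ is contained in $J'$. This proves (b).

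For (c), we first show that
$$J_{-n}=wD_{\tau-n}\oplus\Lambda h_*,\quad\text{with $\Lambda h_*$ free of rank one.}\tag{$**$}$$
If $t=3$, this says that $\mathcal A_0=fP$. Let $t=2$. Since $V=\Lambda_1+R_\tau w$ and $A_\tau=D_\tau$, we have
$$A_0=\Lambda+wD_\tau .$$
Hence $wD_{\tau-n}\subseteq J_{-n}$. The table shows that $\Lambda$ embeds in $D/wD$. The prime $\Phi$ does not divide $w$, for degree reasons. So multiplication by $\Phi$ identifies $\overline J=J_{-n}/wD_{\tau-n}$ with the ideal
$$\mathfrak f=\Lambda\cap(w,\Phi)D$$
of $\Lambda$.

In cases (i) and (iii), $\overline J$ is the kernel of $\Theta$ on the free module with basis $h',h''$. It has rank at most one, being isomorphic to an ideal. So $\Theta(h')$ and $\Theta(h'')$ are not both zero, and the kernel is free on $h_*$.

In case (ii), the definitions give
$$\Phi h_*\equiv\ell'v^n\Phi+u\ell'\Psi=\ell'F_2(w_2,w_3)\pmod{xu}.$$
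Conversely, let $f$ be a form in $\mathfrak f$. Setting $u=0$ shows that $f=f'F_2(w_2,w_3)$ with $f'\in\Lambda$. Then $uf'\Psi\in(xu,\Phi)$, and therefore $f'\Psi\in(x,\Phi)$. Setting $x=0$ and $y=1$ shows that $\ell$ divides $f'\eta$, so $\ell'$ divides $f'$. Thus $\mathfrak f$ is generated by $\ell'F_2(w_2,w_3)$, and $(**)$ is proved.

We now compute $J/S_+J$. By $(**)$ and the formula for $A_0$,
$$(S_+J)_{-n}=w\big(VD_{\tau-n}+h_*D_\tau\big)\oplus\Lambda_+h_* .$$
This accounts for items 3 and 4. In $x$-degrees above $-n$, the modules $J$ and $L$ agree. Since $R_1A_0=D_1$, we have
$$(S_+J)_{1-n}=VD_{1-n}+R_1wD_{\tau-n}+h_*D_1,$$
which gives item 2. In $x$-degrees at least $2-n$, the modules $S_+J$ and $S_+L$ agree, which gives item 1. ∎

**Example 6.6.** Consider space curves with column degrees $(1,2,n)$ in case (i), over $\mathbb C$. We may take
$$V=\langle xu,\ yu,\ x^2v,\ y^2v\rangle,$$
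and $\Phi=F_1u+F_2v$ with $\deg F_2=n+2$. The ideal $\mathfrak f$ is generated by the form $f$ of least degree $\kappa$ such that $F_2$ divides $f(x^2,y^2)$. We may take
$$h_*=f(x^2,y^2)\,v^{\kappa-1}/F_2 .$$
If $F_2$ is squarefree, then $\kappa$ is the number of distinct squares of its roots. So every integer $\kappa$ with $(n+2)/2\le\kappa\le n+2$ occurs.

If $2\kappa\ge n+5$, then $h_*\in VD$, and the minimal generators of $\mathcal A/H$ are as follows:

1. one of bidegree $(n-a-2b,\ a+b+1)$ for each $a,b\ge0$ with $a+2b<n$;
2. two more of bidegree $(1,\lceil n/2\rceil+1)$ if $n$ is even, and one more if $n$ is odd;
3. one of bidegree $(0,j+1)$ for each generator of bidegree $(1,j)$ in items 1 and 2;
4. one of bidegree $(0,\kappa)$.

In contrast with Theorem 3.2, the bidegrees depend on the last column, however large $n$ is.
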